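# Almost sure growth in the hyperbolic Anderson model with time-dependent noise: Stratonovich regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Stratonovich hyperbolic Anderson equation driven by a Gaussian noise with covariance $|t-s|^{-\alpha_0}\gamma(x-y)$, where $\gamma$ is homogeneous of degree $-\alpha$. Its moments are known to grow super-exponentially. We prove that the solution itself grows exactly exponentially: in every dimension, and for all $\alpha_0+\alpha<2$, it has a deterministic, finite and strictly positive almost sure Lyapunov exponent. Deviations above this exponent occur at speed $t^{\alpha_0}$. As a consequence, the $L^p$-norm remains exponential in $t$ precisely when $p=O(t^{\alpha_0-1})$. The solution has no sign and the noise has long memory, so the usual tools are unavailable. They are replaced by a last passage bound for long-memory fields, a dimension-free anti-concentration inequality, and a comparison with complex noise.

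## 1 Introduction

A random field is intermittent when its moments misrepresent its typical size. A description of intermittency therefore has two halves: the growth of the moments, and the growth along a single realization of the noise. For the parabolic Anderson model both have a long history [7, 14, 16]. For the hyperbolic model, work has concentrated on the first half. This paper supplies the second.

Consider the equation

$$\frac{\partial^2u}{\partial t^2}=\Delta u+\dot W(t,x)\,u\quad\text{on }\mathbb R_+\times\mathbb R^d,\qquad u(0,x)=1,\quad \frac{\partial u}{\partial t}(0,x)=0,\tag{1.1}$$

in the Stratonovich sense. The noise is centered Gaussian with

$$\operatorname{Cov}\big(\dot W(s,x),\dot W(t,y)\big)=|s-t|^{-\alpha_0}\gamma(x-y),\qquad 0<\alpha_0<1.\tag{1.2}$$

We assume that the spectral measure of $\gamma$ has a density $\varphi$, homogeneous of degree $\alpha-d$, such that

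$$C^{-1}|\xi|^{\alpha-d}\le\varphi(\xi)\le C\prod_{j=1}^d|\xi_j|^{\alpha_j-1}\tag{1.3}$$

for some $\alpha_j\in(0,1]$ with $\alpha_1+\dots+\alpha_d=\alpha$. This covers the three standard examples: the Riesz kernel $|x|^{-\alpha}$ with $0<\alpha<d$, the fractional kernel $\prod_j|x_j|^{-\alpha_j}$, and the Dirac function in $d=1$.

X. Chen [10] proved that for $d\le3$ the equation has a square integrable solution given by the Stratonovich expansion if and only if

$$\alpha_0+\alpha<2.\tag{1.4}$$

We assume (1.4) throughout, and $u$ denotes this solution. The same expansion converges for every $d$ (Section 2.3), so we do not restrict the dimension.

It is also shown in [10] that $\log\mathbb Eu(t,x)$ is of order $t^{(4-\alpha-\alpha_0)/(3-\alpha)}$, which is superlinear, and a full description of intermittency is posed there as an open problem. L. Chen [8] has since given a variational formula for the growth of the second moment. Moments in the Skorohod regime are treated in [3, 2], for time-independent noise in [1, 12], and for noise white in time in [15]. None of these results determines the size of a typical solution, and none is used below.

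**Theorem 1.1.** *Let $d\ge1$ and assume (1.3) and (1.4). There is a deterministic constant $0<\lambda<\infty$ such that the following hold for every $x\in\mathbb R^d$.*

*(1) For all $\epsilon>0$ and $N>0$,*
$$\mathbb P\Big\{\Big|\frac1t\log|u(t,x)|-\lambda\Big|>\epsilon\Big\}=O(t^{-N})\qquad(t\to\infty).$$

*(2) Almost surely,*
$$\lim_{n\to\infty,\ n\in\mathbb N}\frac1n\log|u(n,x)|=\lim_{t\to\infty}\frac1{2t}\log\int_t^{t+1}u^2(s,x)\,ds=\lambda,$$
*and $t^{-1}\log|u(t,x)|\to\lambda$ as $t\to\infty$ outside a random set of finite Lebesgue measure.*

An exceptional set of times is to be expected, because $u$ has no fixed sign. By scaling, the exponent for the noise $\theta\dot W$ is $|\theta|^{2/(4-\alpha_0-\alpha)}\lambda$. So the growth is exponential however weak the noise and however high the dimension.

The second theorem locates the passage from typical growth to moment growth.

**Theorem 1.2.** *Under the same assumptions:*

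*(1) For every $y>\lambda$ there are $0<\kappa_y<C_y<\infty$ such that, for large $t$,*
$$\exp\{-C_yt^{\alpha_0}\}\le\mathbb P\{|u(t,x)|\ge e^{yt}\}\le\exp\{-\kappa_yt^{\alpha_0}\}.$$

*(2) Let $p=p(t)\ge1/t$. As $t\to\infty$, the quantity $(pt)^{-1}\log\mathbb E|u(t,x)|^p$ tends to $\lambda$ if $pt^{1-\alpha_0}\to0$, stays bounded if $pt^{1-\alpha_0}$ stays bounded, and tends to $\infty$ if $pt^{1-\alpha_0}\to\infty$.*

To our knowledge, these are the first results on the almost sure large time growth of (1.1) with time-fractional noise. We do not compute $\lambda$, and we do not prove that a rate function exists in Theorem 1.2.

In the parabolic case the almost sure exponent comes from positivity and superadditivity. Here contributions can cancel, and the correlations in time are not integrable. We work instead with the norm of the propagator, which is submultiplicative up to a sum over positions. Three ingredients give its exponent.

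* A last passage bound that tolerates the long memory. It rests on the Gaussian Hölder inequality of [9].
* A lower tail bound for entire functions of the noise. It uses localization [21], in the manner of Carbery–Wright [6] and Nazarov–Sodin–Volberg [24].
* Subharmonicity, whose use for lower bounds on Lyapunov exponents goes back to Herman [17] and Sorets–Spencer [26]. For a complex noise we may discard most of the noise and choose the rest adaptively. The return to real noise is a Phragmén–Lindelöf inequality, whose integral converges exactly under (1.4).

To reach the value $u(t,x)$ we then use a rotation argument in the style of Kane [19]. Operator Khintchine inequalities and Gaussian isoperimetry were applied to this equation in [8], and a complex noise appears in [2], in both cases for moments.

The paper is organized as follows. Section 2 constructs the solution pathwise. Section 3 contains the last passage bound. Section 4 proves that the propagator has an exponent $\lambda$, and Section 5 that $\lambda>0$. Section 6 passes from the propagator to $u$. Theorems 1.1 and 1.2 are proved in Sections 7 and 8. The appendix contains an estimate on the spectral measure.

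## 2 Pathwise solution and its propagator

We write $W$ for $\dot W$, extended stationarily to all $t\in\mathbb R$, and $W',W''$ for independent copies. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. We use standard facts on Gaussian measures as in [4].

The spectral measure of $W$ is $\nu(dk)=C|\tau|^{\alpha_0-1}\varphi(\xi)\,dk$, where $k=(\tau,\xi)$. The law of $W$ is invariant under translations and time reversal, and

$$\ell^2W(\ell\,\cdot)\overset d=\ell^\rho W,\qquad \rho=\frac{4-\alpha_0-\alpha}2\in(1,2).\tag{2.1}$$

Let $\mathcal H$ be the complexified Cameron–Martin space. By (1.3),

$$\|h\|_{\mathcal H}^2\le C\int|\hat h|^2|\tau|^{1-\alpha_0}|\xi|^{d-\alpha}dk\le C\|h\|^2_{H^{d+1}(\mathbb R^{1+d})}.\tag{2.2}$$

Fix $s$ and $\beta$ with $(\alpha_0+\alpha)/2<s<1$ and $1<\beta<\rho$.

### 2.1 The noise as an operator

Let $\Box=\partial_t^2-\Delta$, and let $G$ be its retarded inverse. Then $e^{-\sigma t}Ge^{\sigma t}=p_\sigma(D)^{-1}$, where

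$$p_\sigma(k)=(\sigma+i\tau)^2+|\xi|^2=(\sigma+i\tau-i|\xi|)(\sigma+i\tau+i|\xi|).$$

Write $\langle k\rangle=(1+|k|^2)^{1/2}$. For $\sigma\ge1$ the factorization gives

$$|p_\sigma|\ge\max\{\sigma^2,\langle k\rangle,|\tau^2-|\xi|^2|\},\qquad |p_1|\le|p_\sigma|\le\sigma^2|p_1|,\qquad |p_\sigma(k+k')|\le C\langle k'\rangle^2|p_\sigma(k)|.\tag{2.3}$$

Let $X^r_\sigma$ be the space with norm $\||p_\sigma(D)|^{r/2}f\|_2$, and put $X^r=X_1^r$. These are weighted spaces in the sense of Hörmander [18].

By (2.3), smooth cutoffs are bounded on $X_\sigma^r$ uniformly in $\sigma\ge1$, and $\partial_t$ maps $X^r$ to $X^{r-2}$. Since $\int|p_1|^{-1}d\tau\le C\langle\xi\rangle^{-1/2}$,

$$X^{2-s}\subset X^1\subset H^{1/2}(\mathbb R^{1+d})\cap C_b\big(\mathbb R;H^{1/4}(\mathbb R^d)\big).\tag{2.4}$$

Suppose that $f$ and a unit-size cutoff $\phi$ are supported in $[-CT,CT]^{1+d}$, with $T$ large. Conjugation by $e^{-t/T}$ gives

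$$\|\phi Gf\|_{X^{r+2}}\le T^C\|f\|_{X^r}\qquad(|r|\le1).\tag{2.5}$$

For a multiplication operator $V$, put

$$[V]=\sup_{\sigma\ge1}\sigma^{\beta-2+2s}\|V\|_{X^s_\sigma\to X_\sigma^{-s}}.\tag{2.6}$$

Then $[V]\le\|V\|_\infty$. Let $\mathcal V$ be the completion of the continuous complex functions on $\mathbb R^{1+d}$ under the seminorms $[\phi V]$ and $\|\phi V^+\|_{X^{-s}}$, where $\phi\in C_c^\infty$ and $V^+=V1_{\{t\ge0\}}$. It is a separable Fréchet space. Each $V\in\mathcal V$ acts as a local operator $X^s_{\rm loc}\to X^{-s}_{\rm loc}$ and carries a distribution $V^+\in X^{-s}_{\rm loc}$.

**Lemma 2.1.** *$W$ is a Gaussian random element of $\mathcal V$. The moments of the above seminorms of $W$ are bounded uniformly over translates of $\phi$.*

*Moreover, let $W_n$ be continuous Gaussian fields such that $W-W_n$ is stationary Gaussian with spectral measure $\eta_n\nu$, where $0\le\eta_n\le1$ and $\eta_n\to0$ a.e. Then each seminorm of $W-W_n$ tends to $0$ in every $L^p(\Omega)$.*

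*Proof.* Let $V$ be stationary Gaussian with spectral measure $\eta\nu$, $0\le\eta\le1$, and let $\phi$ be real. Put $w=|p_\sigma|^{-s/2}$ and $J=(\eta\nu)*w^2$. By Lemma 9.1, $J\le C\sigma^{\alpha_0+\alpha-2s}$.

The symmetric operator $A=w(D)\phi Vw(D)$ satisfies $\mathbb EA^2=w(D)\phi J(D)\phi w(D)$. We use two known inequalities.

* For Hermitian matrices $A_i$ and independent standard normal $g_i$, one has $\mathbb E\operatorname{tr}(\sum g_iA_i)^{2q}\le(2q-1)!!\operatorname{tr}(\sum A_i^2)^q$; see [23, 5].
* In Schatten norm, $\|\phi w(D)\|_{S_{2q}}\le C\|\phi\|_{2q}\|w\|_{2q}$; see [25, Theorem 4.1].

Apply the first to finite rank compressions of $A$. For large $q$ we get

$$\big(\mathbb E\|A\|^{2q}\big)^{1/2q}\le C\|J(D)^{1/2}\phi w(D)\|_{S_{2q}}\le C\sigma^{(\alpha_0+\alpha)/2-2s+(d+1)/2q}.$$

After multiplication by $\sigma^{\beta-2+2s}$ the exponent is $\beta-\rho+(d+1)/2q<0$. Summing over dyadic $\sigma$ bounds $[\phi V]$. With $\sigma=1$ we also have

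$$\mathbb E\|\phi V^+\|^2_{X^{-s}}=\|J(D)^{1/2}(\phi1_{\{t\ge0\}})\|_2^2\le C.$$

If $\eta=\eta_n$, then $J\to0$ boundedly and pointwise, so $J(D)^{1/2}\to0$ strongly. The Schatten norm above then tends to $0$ for each $\sigma$, and so does the last expectation. Dominated convergence gives the second assertion. Taking mollifications for $W_n$ shows that $W\in\mathcal V$. $\square$

### 2.2 The propagator

Fix a smooth $0\le\phi\le1$, supported in $(-1,1)^{1+d}$, whose translates $\phi_a$, $a=(a_0,a')\in\mathbb Z^{1+d}$, sum to $1$. Fix a smooth $\chi(t)$ that rises from $0$ to $1$, with $\chi'$ supported in $(0,1)$.

Call a map from $\mathcal V$ to a Banach space *entire* if it is a series of homogeneous polynomials that are bounded, and whose sum converges uniformly, on every ball of some continuous seminorm.

For $V\in\mathcal V$ put $R_V=\sum_{n\ge0}G(VG)^n$ and

$$K(b,a;V)=\|\phi_bR_V\phi_a\|_{X^{-s}\to X^{2-s}}.$$

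**Lemma 2.2.** *The map $V\mapsto\phi_bR_V\phi_a$ is entire, and it vanishes unless $|b'-a'|_\infty\le b_0-a_0+4$. If $f\in X^{-s}_{\rm loc}$ vanishes in the far past, then $R_Vf$ is the only $v\in X^s_{\rm loc}$ that vanishes in the far past and solves $(\Box-V)v=f$.*

*Let $\Phi$ be a cutoff equal to $1$ near the causal region between the supports of $\phi_a$ and $\phi_b$. If $h$ is bounded and continuous, $\sigma\ge1$, and $\|h\|_\infty\sigma^{-2}+[\Phi V]\sigma^{-\beta}\le1-\eta$, then*

$$K(b,a;h+V)\le C\eta^{-1}e^{\sigma(|b_0-a_0|+3)}.\tag{2.7}$$

*Proof.* By finite propagation speed, $V$ may be replaced by $\Phi V$ in every term. By (2.3) and (2.6), on $X_\sigma^{-s}$,

$$\|\Phi Vp_\sigma(D)^{-1}\|\le[\Phi V]\sigma^{-\beta},\qquad\|hp_\sigma(D)^{-1}\|\le\|h\|_\infty\sigma^{-2}.$$

So the series conjugated by $e^{-\sigma t}$ is geometric. Undoing the conjugation costs at most $C\sigma^Ce^{\sigma(b_0-a_0+2)}$. This gives (2.7), and entireness follows because $\sigma$ is arbitrary. If $v=GVv$, then $v=(GV)^nv$, which tends to $0$ locally by the same estimate. $\square$

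Time reversal gives the advanced propagator $R_V^-$ with norms $K^-$. We write $K^+=K$. Put

$$Q_T=\mathbb Z^{1+d}\cap\big([0,T]\times[-3T,3T]^d\big),\qquad M_T(V)=\max\Big\{1,\max_{a,b\in Q_T}K(b,a;V)\Big\}.$$

Let $M_T^c$ be the same quantity for the box $c+Q_T$. The function $\log M_T$ is nonnegative, continuous and plurisubharmonic on $\mathcal V$.

For an integer $L\ge2$ and $(j,x)\in\mathbb Z\times\mathbb Z^d$, define

$$m_{j,x}(V)=\log M_{L+2}^{(jL-1,Lx)}(V)+C_0\log L,\qquad [V]_{j,x}=\Big[\Phi\Big(\frac{\cdot}{L}-(j,x)\Big)V\Big].$$

Here $C_0$ is a large constant, and $\Phi$ is a fixed cutoff equal to $1$ on $[-10,10]^{1+d}$ and supported in $[-11,11]^{1+d}$. By (2.7),

$$0\le m_{j,x}(V)\le C_L\big(1+[V]_{j,x}\big)^{1/\beta}.\tag{2.8}$$

A *path* is a sequence $(x_j)$ in $\mathbb Z^d$ with $|x_{j+1}-x_j|_\infty\le5$. For an array $Z=(Z_{j,x})$ let

$$\Gamma_n^{j_0,y}(Z)=\max\Big\{\sum_{j=j_0}^{j_0+n-1}Z_{j,x_j}:\ (x_j)\text{ is a path},\ |x_{j_0}-y|_\infty\le5n\Big\},\qquad\Gamma_n=\Gamma_n^{0,0}.$$

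**Lemma 2.3.** *If $C_0$ is large enough, then*

$$\log K(b,a;V)\le\max\sum_{j=\lfloor a_0/L\rfloor}^{\lfloor(a_0\vee b_0)/L\rfloor}m_{j,x_j}(V),\tag{2.9}$$

*where the maximum is over paths that start within distance $1$ of $a'/L$. In particular,*

$$\log M_T(V)\le\Gamma_n(m(V))\qquad\text{for }n\ge\lfloor T/L\rfloor+1.\tag{2.10}$$

*Proof.* Let $a_0+1\le l\le b_0-2$ and $\chi_l=\chi(\cdot-l)$. If $v=R_V\phi_af$, then $(\Box-V)(\chi_lv)=[\Box,\chi_l]v$. By uniqueness,

$$\phi_bR_V\phi_a=\phi_bR_V[\Box,\chi_l]R_V\phi_a.$$

The commutator maps $X^{2-s}$ to $X^{-s}$. Insert the partition of unity on both sides of it. This gives

$$K(b,a)\le C\sum K(b,\tilde c)K(c,a),$$

summed over neighbouring cells $c,\tilde c$ with time coordinates in $\{l,l+1\}$.

Do this at every admissible $l\in L\mathbb Z$. By finite propagation speed, each cut contributes at most $CL^d$ nonzero terms. The factor that starts in the $j$-th time interval is at most $M_{L+2}^{(jL-1,Lx_j)}$, where $Lx_j$ is a point of $L\mathbb Z^d$ nearest to its starting position. These $x_j$ form a path. $\square$

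Dilation by $\ell\ge1$ and its inverse have norm at most $\ell^C$ on $X^{-s}$ and $X^{2-s}$. Hence, with $c=(-\lceil\ell+1\rceil,0)$,

$$M_T\big(\ell^2V(\ell\,\cdot)\big)\le C\ell^CM^c_{\ell(T+5)}(V).\tag{2.11}$$

### 2.3 The Stratonovich solution

Define $u[V]=1+R_VV^+$ and $u=u[W]$. Let $B=(-2,2)^d$. By (2.4), for $T\ge1$,

$$U_T(V):=\sup_{0\le t\le T}\|u[V](t,\cdot)\|_{H^{1/4}(B)}\le CT^CM_{T+3}(V)\Big(1+\max_{a\in Q_{T+3}}\|\phi_aV^+\|_{X^{-s}}\Big).\tag{2.12}$$

By (2.8) and (2.10), $\sup_{|\theta|\le r}U_T(\theta W)$ has moments of all orders.

Let $\varrho_\delta$ be a standard nonnegative mollifier, in $x$ or in $(t,x)$ according to context. By stationarity in $x$, an $L^2(\Omega)$-norm at one point equals the norm in $L^2(\Omega\times[0,1]^d)$. So $(u(t,\cdot)*\varrho_\delta)(x)$ converges in $L^2(\Omega)$ as $\delta\to0$. We take its upper limit along $\delta=2^{-n}$ as the jointly measurable version of $u(t,x)$. This version is stationary in $x$.

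The terms $S_n=G(WG)^{n-1}W^+$ of $u-1$ are continuous polynomials of $W\in\mathcal V$. The smoothed noises $\dot W_{\epsilon,\delta}$ of [10, Section 2.2] satisfy the hypothesis of Lemma 2.1. By joint stationarity, the corresponding multiple integrals converge to $S_n(t,x)$ in $L^2(\Omega)$.

Cauchy's estimate for $\theta\mapsto u[\theta W]$ gives $\|S_n(t,x)\|_{L^2(\Omega)}\le C_{t,r}r^{-n}$ for every $r$. Thus $u=1+\sum_nS_n$ is the Stratonovich expansion, and for $d\le3$ it is the solution of [10].

Finally, $S_n(t,x)\overset d=t^{n\rho}S_n(1,0)$ by (2.1). Hypercontractivity therefore gives

$$\|u(t,x)-1\|_{L^p(\Omega)}\le C\sqrt p\,t^\rho\qquad\text{if }p\ge2\text{ and }\sqrt p\,t^\rho\le1/2.\tag{2.13}$$

## 3 Last passage bound

**Lemma 3.1.** *Let $\ell>0$, and let $I_i=\{|t-t_0-i\ell|\le13\ell\}\times\mathbb R^d$ for $0\le i<N$. If $f_i$ is a real test function supported in $I_i$, then*

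$$\mathbb E\Big\langle W,\sum_if_i\Big\rangle^2\le CN^{1-\alpha_0}\sum_i\mathbb E\langle W,f_i\rangle^2,\tag{3.1}$$

*where $C$ depends only on $\alpha_0$.*

*Proof.* By scaling, take $\ell=1$. After a Fourier transform in $x$, it suffices to treat functions of $t$ alone.

For $|i-j|\le30$ use the Cauchy–Schwarz inequality. Otherwise, multiply the kernel $|t-t'|^{-\alpha_0}$ by cutoffs equal to $1$ on the two intervals. The result has $C^2$-norm at most $C|i-j|^{-\alpha_0}$. So the $(i,j)$ covariance is at most $C|i-j|^{-\alpha_0}\|f_i\|_{H^{-1}}\|f_j\|_{H^{-1}}$.

Since $\langle\tau\rangle^{-2}\le|\tau|^{\alpha_0-1}$, the $H^{-1}$-norms are bounded by constant multiples of the standard deviations. Summing over $i,j$ gives (3.1). $\square$

We use the following result [9, Theorem 1]. Suppose that the joint covariance matrix of centered Gaussian vectors $X_i$ is at most $p$ times its block diagonal part. Then

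$$\mathbb E\prod_if_i(X_i)\le\prod_i\|f_i(X_i)\|_{L^p(\Omega)}\qquad\text{for all }f_i\ge0.$$

Martingale approximation extends this to infinite families. By (3.1) we can fix an integer $N\ge2$ such that, for all $\ell$ and $t_0$,

$$\mathbb E\prod_{i<N}Y_i\le\prod_{i<N}\|Y_i\|_{L^{N/2}(\Omega)}\tag{3.2}$$

whenever $Y_i\ge0$ depends only on the noise in $I_i$.

**Lemma 3.2.** *Let $Z_{j,x}\ge0$ depend only on the noise in $\{|t-jL|\le12L\}$, and suppose that $\mathbb Ee^{Z_{j,x}}\le2$. Then $\mathbb E\Gamma_n^{j_0,y}(Z)\le C_*n$, where $C_*$ depends only on $d$ and $\alpha_0$.*

*Proof.* Put
$$e_l=\sup_{j_0,y}\log\mathbb E\exp\{2^lN^{-l}\Gamma^{j_0,y}_{N^l}\},$$
so that $e_0\le C$.

Let $n=N^l$, and cut a path of length $Nn$ into $N$ pieces. Each piece starts in one of $(3N)^d$ cubes of radius $5n$. Hence

$$\Gamma_{Nn}^{j_0,y}\le\sum_{i<N}\max_{y'}\Gamma_n^{j_0+in,y'},$$

where each maximum has at most $(3N)^d$ terms. Apply (3.2) with $\ell=nL$, and bound each maximum of exponentials by their sum. We obtain

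$$e_{l+1}\le2e_l+2d\log(3N).$$

So $2^{-l}e_l\le C$, and Jensen's inequality gives $\mathbb E\Gamma_{N^l}^{j_0,y}\le CN^l$. For general $n$, use $Z\ge0$ and the next power of $N$. $\square$

With $n=\lfloor(T+3)/L\rfloor+1$, define a seminorm on $\mathcal V$ by

$$\mathcal L_T(V)=\Gamma_n\big(([V]_{j,x})\big)+\max_{a\in Q_{T+3}}\|\phi_aV^+\|_{X^{-s}}.$$

**Lemma 3.3.** *For each $L$ and all $T\ge1$,*

$$\mathbb E\mathcal L_T(W)\le C_LT,\qquad\mathcal L_T(h)\le C_LT^{1-\alpha_0/2}\|h\|_{\mathcal H}.\tag{3.3}$$

*Proof.* The first bound follows from Lemmas 2.1 and 3.2 and Fernique's theorem.

For the second, let $h$ be real, and write $h=\mathbb E[W\zeta]$ with $\zeta$ in the first chaos. Let $\zeta_j$ be the projection of $\zeta$ on the Gaussian space generated by the noise in $\{|t-jL|\le12L\}$. On the support of the cutoff defining $[\,\cdot\,]_{j,x}$ we have $h=\mathbb E[W\zeta_j]$. So $[h]_{j,x}\le C_L\|\zeta_j\|_2$ for every $x$.

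The dual form of (3.1) is
$$\sum_{j<n}\|\zeta_j\|_2^2\le Cn^{1-\alpha_0}\|h\|^2_{\mathcal H}.$$
Now apply the Cauchy–Schwarz inequality. The second term of $\mathcal L_T(h)$ is at most $C\|h\|_{\mathcal H}$. $\square$

Gaussian concentration gives, for $y,p\ge0$,

$$\mathbb P\{\mathcal L_T(W)>(C+y)T\}\le e^{-\kappa y^2T^{\alpha_0}},\qquad\log\mathbb Ee^{p\mathcal L_T(W)}\le CpT+Cp^2T^{2-\alpha_0}.\tag{3.4}$$

Taking $L=2$ in (2.8), (2.10) and (2.12), we also have the crude bound

$$\log\max\{M_T(V),U_T(V)\}\le C\big(T+\mathcal L_T(V)\big)\qquad(V\in\mathcal V).\tag{3.5}$$

## 4 Anti-concentration and the exponent of the propagator

**Lemma 4.1.** *Given $N,y>0$, the following holds for all sufficiently large $R$. Let $D>0$, and let $F$ be an entire map from $\mathcal V$ to a Banach space. If*

$$\mathbb P\Big\{\|F(W)\|>1,\ \sup_{\|h\|_{\mathcal H}\le R}\|F(W+h)\|<e^D\Big\}\ge R^{-N},$$

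*then $\mathbb P\{\|F(W)\|<e^{-yD}\}\le R^{-y/5}$.*

*Proof.* The Karhunen–Loève series of $W$ converges a.s., $F$ is uniformly continuous on balls, and both events are defined by strict inequalities. So it suffices to treat the standard Gaussian measure on $\mathbb R^n$, with $R^{-N}/2$ in the hypothesis. Let $A_1$ and $A_2$ be the sets in the hypothesis and in the conclusion. They are open and disjoint. Suppose that $A_2$ has measure greater than $R^{-y/5}$.

The localization lemma [21] states the following. If two lower semicontinuous integrable functions on $\mathbb R^n$ have positive integrals, then they have positive integrals over a common segment, with weight the $(n-1)$-th power of a nonnegative affine function. Apply it to $1_{A_1}-R^{-N}/3$ and $1_{A_2}-R^{-y/5}$, each multiplied by the Gaussian density. We obtain a probability measure $\pi$ on a line with

$$\pi(A_1)>R^{-N}/3,\qquad\pi(A_2)>R^{-y/5}.$$

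In arc length, the density of $\pi$ is a standard Gaussian density times a log-concave function. So its standard deviation $\varsigma$ is at most $1$. By log-concavity, its density is at most $1/\varsigma$, and its mass at distance more than $\ell\varsigma$ from the mean is at most $e^{1-\ell}$ [22, Section 5].

Take $\ell=\log^2R$. Then $A_1$ contains a point within $\ell\varsigma$ of the mean. Make this point the origin of the line. The interval $I=[-2\ell\varsigma,2\ell\varsigma]$ carries all of $\pi$ except mass $e^{1-\ell}$.

Compose $F$ with a norming functional at the origin, and restrict it to the complexified line. This gives an entire function $g$ with $|g|\le\|F\|$, $|g(0)|>1$, and $|g|\le e^D$ on $\{|z|\le R\}$.

Let $z_1,\dots,z_q$ be the zeros of $g$ in $\{|z|\le\sqrt R\}$. Jensen's formula gives $q\le2D/\log R$. Write $g=Pg_1$ with $P(z)=\prod_j(1-z/z_j)$. Since $|P|\ge1$ on $\{|z|=R\}$, we have $|g_1|\le e^D$ in the disc. Harnack's inequality for $D-\log|g_1|$ on $\{|z|<\sqrt R\}$ gives

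$$\log|g_1|\ge-8\ell D/\sqrt R\ge-yD/2\quad\text{on }I.$$

So $A_2\cap I\subset\{|P|\le e^{-yD/2}\}$. As $P(0)=1$, the Remez inequality bounds the length of this subset of $I$ by

$$4|I|e^{-yD/2q}\le16\ell\varsigma R^{-y/4}.$$

Therefore $\pi(A_2)\le e^{1-\ell}+16\ell R^{-y/4}$, which is a contradiction for large $R$. $\square$

**Theorem 4.2.** *There is $\lambda\in[0,\infty)$ such that $T^{-1}\log M_T(W)\to\lambda$ in $L^1(\Omega)$.*

*Moreover, for every $\epsilon>0$ there are $L$, $A$ and $\kappa>0$ with the following property. For large $T$ and all $y\ge0$, outside an event of probability $\exp\{-\kappa y^2T^{\alpha_0}\}$,*

$$\log\max\{M_T(W+V),U_T(W+V)\}\le(\lambda+\epsilon+y)T+A\,\mathcal L_T(V)\quad\text{for all }V\in\mathcal V.\tag{4.1}$$

*Proof.* Put $f_T=T^{-1}\log M_T(W)$. By (3.4) and (3.5), each exponential moment of $f_T$ is bounded uniformly in $T$. Choose $b_T\ge0$ with

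$$\mathbb P\{f_T>b_T\}\le1/T\le\mathbb P\{f_T\ge b_T\}.$$

Apply Lemma 4.1 to $F=e^{1-b_TT}\big(1,(\phi_bR_V\phi_a)_{a,b\in Q_T}\big)$, with the maximum norm, $R=T^{\alpha_0/2}$ and $D=CT$. The hypothesis holds by (3.3)–(3.5). Since $y$ in that lemma is arbitrary, $f_T-b_T\to0$ in probability, and hence in $L^1$. Let $\lambda$ be the lower limit of $b_T$ along the integers. It is finite.

Fix $\epsilon>0$. Along a subsequence, $m_{0,0}(W)/L\to\lambda$ in probability as $L\to\infty$. By uniform integrability we can fix $L$ with

$$\mathbb E\exp\big\{(m_{0,0}(W)-\lambda L)_+/(\epsilon L)\big\}<2.$$

Put
$$Y_{j,x}=\sup_{V\in\mathcal V}\big\{m_{j,x}(W+V)-A[V]_{j,x}\big\}.$$

By continuity and (2.8), $Y_{j,x}$ decreases to $m_{j,x}(W)$ as $A\to\infty$. For large $A$ it is at most $C_L(1+[W]_{j,x})$. By dominated convergence and stationarity, we can fix $A\ge1$ so that $Z_{j,x}=(Y_{j,x}-\lambda L)_+/(\epsilon L)$ satisfies the hypotheses of Lemma 3.2.

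Let $\Xi(W)$ be the supremum over $V$ of the left side of (4.1) minus $A\mathcal L_T(V)$. By (2.10) and (2.12), with $n=\lfloor(T+3)/L\rfloor+1$,

$$\mathbb E\,\Xi\le\lambda nL+\epsilon L\,\mathbb E\Gamma_n(Z)+C\log T\le(\lambda+2C_*\epsilon)T$$

for large $T$. Taking $V=0$ shows that $\limsup\mathbb Ef_T\le\lambda$. Since $M_T$ is monotone in $T$, the lower limit of $\mathbb Ef_T$ is $\lambda$. This proves the first assertion.

Finally, $|\Xi(W+h)-\Xi(W)|\le A\mathcal L_T(h)$. So (4.1) follows from (3.3) and Gaussian concentration, after renaming $\epsilon$. $\square$

## 5 Positivity of the exponent

For a complex Hilbert space $E$ with orthonormal basis $(e_n)$, its *complex Gaussian* is $\sum_n\zeta_ne_n$. Here the $\zeta_n$ are independent, with independent standard normal real and imaginary parts. For example, $W+iW'$ is the complex Gaussian of $\mathcal H$. We use two comparisons.

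First, let $Y$ be the complex Gaussian of $E$, and suppose that it takes values in $\mathcal V$. Let the unit ball of a second Hilbert space $E'$ lie in that of $E$. By domination of covariances [4, Section 3.3], the complex Gaussian $Y'$ of $E'$ also takes values in $\mathcal V$, and $Y\overset d=Y'+Y''$. Here $Y''$ is independent of $Y'$ and invariant in law under multiplication by $e^{i\vartheta}$. Averaging over $\vartheta$ gives

$$\mathbb E\Psi(Y)\ge\mathbb E\Psi(Y')\tag{5.1}$$

for every nonnegative continuous plurisubharmonic $\Psi$.

Second, for any $h\in\mathcal V$, the function $z\mapsto\log M_T(h+W+zW')$ is continuous and subharmonic. By (2.8) and (2.10) it is $O(|z|^{1/\beta})$, and $1/\beta<1$. So in the upper half plane it is at most the Poisson integral of its boundary values. Evaluate at $z=i$ and take expectations:

$$\mathbb E\log M_T(h+W+iW')\le\int_{\mathbb R}\mathbb E\log M_T(h+\theta_rW)\frac{dr}{\pi(1+r^2)},\qquad\theta_r=\sqrt{1+r^2}.\tag{5.2}$$

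The same holds with $W$ and $W'$ multiplied by a common constant.

**Lemma 5.1.** *Given $C_1,A>0$, there is $\theta\ge1$ with the following property. If $g$ is entire, $|g'(0)|\ge1/2$ and $|g(z)-g(0)|\le C_1e^{C_1|z|^{1/2}}$, then $\mathbb E\log|g(\theta\zeta_1)|\ge A$.*

*Proof.* Let $J(g,r)$ be the mean of $\log|g|$ on the circle of radius $r$. It is nondecreasing and convex in $\log r$. So $\mathbb E\log|g(\theta\zeta_1)|\ge J(g,\kappa\theta)$, with $\kappa=\exp\mathbb E\log|\zeta_1|$.

If the lemma fails, there are admissible $g_n$ with $J(g_n,n)<A$. In particular $|g_n(0)|<e^A$. A subsequence then converges locally uniformly to a nonconstant $g$ of order at most $1/2$. By Jensen's formula and Hurwitz's theorem, $J(g,r)\le A$ for all $r$. So $g$ has no zeros, which contradicts Hadamard's factorization theorem. $\square$

**Theorem 5.2.** $\lambda>0$.

*Proof.* **Step 1: an adapted potential.** For $j\ge1$, let $\mathcal T_j$ be the set of smooth $h$ with $\|h\|_{H^{d+1}}\le1$ that are supported in a cell $(j,j+1)\times(x+(-1,1)^d)$, $x\in\mathbb Z^d$. We construct potentials $V_j$ supported in $\{1<t<j\}$, starting from $V_1=0$. Put

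$$v_j=R_{V_j}\phi_0,\qquad\mathcal N_j=\sup_{h\in\mathcal T_j}\Big|\int hv_j\Big|.$$

Then $\mathcal N_1>0$, because $\int G\phi_0(t,x)\,dx>0$ for $t>1$.

Given $V_j$, choose $h_j$ from a fixed countable dense subset of $\mathcal T_j$ with $|\int h_jv_j|\ge\mathcal N_j/2$. Put $V_{j+1}=V_j+\theta\zeta_jh_j$. We claim that if $\theta$ is large, independently of $j$, then

$$\mathbb E\big[\log\mathcal N_{j+1}\mid\zeta_1,\dots,\zeta_{j-1}\big]\ge\log\mathcal N_j+1.\tag{5.3}$$

Since $V_j$ vanishes for $t\ge j$,

$$R_{V_j+zh_j}\phi_0=v_j+\sum_{n\ge1}z^n(Gh_j)^nv_j.$$

Test this against $\psi(t,x)=-\chi''(t-j-1)\Phi_1(x)$, where $\Phi_1$ is a cutoff equal to $1$ within distance $3$ of the cell of $h_j$. Call the result $\mathcal N_jg(z)$. A partition of unity gives

$$\mathcal N_{j+1}\ge\kappa\mathcal N_j|g(\theta\zeta_j)|.$$

We check the hypotheses of Lemma 5.1. For a source $f$,
$$\int Gf(t,x)\,dx=\int(t-t')_+f(t',x')\,dt'dx'.$$
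Hence $\int\psi\,G(h_jv_j)=\int h_jv_j$, and $|g'(0)|\ge1/2$.

Because $H^{d+1}(\mathbb R^{1+d})$ is an algebra, $\|h_jv_j\|_{H^{-d-1}}\le C\mathcal N_j$, and multiplication by $h_j$ has norm at most $C$ on $H^{-d-1}$. On this space $p_\sigma(D)^{-1}$ has norm at most $\sigma^{-2}$. So for $n\ge1$ and every $\sigma\ge1$, the $n$-th coefficient of $g$ is at most $Ce^{C\sigma}(C\sigma^{-2})^n$ in modulus.

Choosing $\sigma=C(1+|z|)^{1/2}$ gives $|g(z)-g(0)|\le C_1e^{C_1|z|^{1/2}}$, with a deterministic $C_1$. Lemma 5.1 now proves (5.3).

Let $n=\lfloor T\rfloor-2$. Since $\mathcal N_n\le CM_T(V_n)$, it follows that

$$\mathbb E\log M_T(V_n)\ge T-C.$$

**Step 2: comparison with complex noise.** Let $Z_j$, $1\le j<n$, be independent complex Gaussians of the spaces $H_0^{d+1}((j,j+1)\times\mathbb R^d)$. These spaces are orthogonal in $H^{d+1}$. So (2.2) and (5.1) give a constant $\theta'\ge1$, independent of $T$, such that

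$$\mathbb E\log M_T\big(\theta'(W+iW')\big)\ge\Psi_1(0),\qquad\text{where }\ \Psi_j(V)=\mathbb E\log M_T\Big(V+\theta\sum_{j\le i<n}Z_i\Big).$$

Each $\Psi_j$ is plurisubharmonic. For every $V$ and every $h\in\mathcal T_j$, (5.1) gives

$$\Psi_j(V)=\mathbb E\Psi_{j+1}(V+\theta Z_j)\ge\mathbb E\Psi_{j+1}(V+\theta\zeta_jh).$$

Use this conditionally on $\zeta_1,\dots,\zeta_{j-1}$, with $V=V_j$ and $h=h_j$. By induction,

$$\Psi_1(0)\ge\mathbb E\log M_T(V_n)\ge T-C.$$

**Step 3: return to real noise.** By (2.1), (2.11) and Theorem 4.2, for every $\epsilon>0$ and all large $T$,

$$\mathbb E\log M_T(\vartheta W)\le(\lambda+\epsilon)\vartheta^{1/\rho}(T+5)+C\log(2\vartheta)\qquad\text{for all }\vartheta\ge1.$$

Insert this in (5.2), divide by $T$, and let $T\to\infty$ and then $\epsilon\to0$:

$$1\le\lambda\,(\theta')^{1/\rho}\int_{\mathbb R}(1+r^2)^{\frac1{2\rho}-1}\frac{dr}\pi.$$

The integral is finite because $\rho>1$, which is (1.4). $\square$

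## 6 From the propagator to the solution

For large $T$ let $\delta=e^{-T^3}$, and define the entire functions

$$F_x(V)=\big(u[V](T,\cdot)*\varrho_\delta\big)(x),\qquad F=F_0.$$

By stationarity, (3.4) and (3.5),
$$\mathbb E|F(W)-u(T,0)|^2\le C\delta^{1/2}\,\mathbb EU_T(W)^2\le\delta^{1/2}e^{CT^2}.$$
Hence

$$\mathbb P\{|F(W)-u(T,0)|>1\}\le e^{-T}.\tag{6.1}$$

For $\Lambda,\epsilon>0$, let $\mathcal E_T(\Lambda,\epsilon)$ be the event that $M_T(W)\ge e^{(1-\epsilon)\Lambda T}$ and

$$K^\pm(b,a;W)\le\exp\{\Lambda|b_0-a_0|+\epsilon\Lambda T\}\quad\text{for all }a,b\in\mathbb Z^{1+d}\cap[-20T,20T]^{1+d}.\tag{6.2}$$

**Theorem 6.1.** *There is a constant $C_2$, depending only on the noise, with the following property. For every $\Lambda>0$ and $0<\epsilon<1/C_2$ there is $\kappa>0$ such that, for large $T$,*

$$\mathbb P\big\{|F(W)|\ge e^{(1-C_2\epsilon)\Lambda T}\big\}\ge T^{-C_2}\,\mathbb P\big(\mathcal E_T(\Lambda,\epsilon)\big)-e^{-\kappa T}.$$

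*Proof.* Put $\omega=e^{\epsilon\Lambda T}$. Exponents $C$ of $T$ and of $\omega$ below do not depend on $\Lambda$ or $\epsilon$. Call an event *negligible* if its probability is at most $e^{-\kappa T}$. Outside a negligible event, $[W]_{j,x}\le T$ for $L=2$ and $|(j,x)|_\infty\le20T$. We assume this throughout.

**Step 1: a solution that is large on a set of polynomial measure.** On $\mathcal E_T$, choose $a\in Q_T$ and a real source $f=\phi_af_0$, with $\|f_0\|_{X^{-s}}\le2$, such that $v=R_Wf$ satisfies

$$\max_{b\in Q_T}\|\phi_bv\|_{X^{2-s}}\ge\omega^{-1}e^{\Lambda T}.$$

We take $f_0$ from a fixed countable dense set, so that all choices are measurable.

Let $b$ maximize $T^{-(b_0-T)_+}\|\phi_bv\|_{X^{2-s}}$ over the cells with $b_0\le2T$, and put $A=\|\phi_bv\|_{X^{2-s}}$. Then $A\ge\omega^{-1}e^{\Lambda T}$. By (6.2), $b_0\le T+o(T)$. By maximality,

$$\|\phi_cv\|_{X^{2-s}}\le TA\qquad\text{whenever }c_0\le b_0+1.$$

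The equation $v=Gf+GWv$ and (2.5) give a cell $c$, with $c_0\le b_0+1$, such that $g=\phi_cv$ satisfies $\|g\|_{X^s}\ge T^{-C}A$.

Since $0<s<2-s$, interpolation gives $\|g\|_2\ge T^{-C}A$. By (2.4) and Sobolev's inequality, $\|g\|_q\le T^CA$ for some $q>2$. The Paley–Zygmund inequality now shows that

$$|v|\ge\omega^{-2}e^{\Lambda T}$$

on a subset of the support of $\phi_c$ of measure at least $T^{-C}$. Comparing the size of $g$ with (6.2) gives $|c_0-a_0-T|\le2\epsilon T+o(T)$.

The function $\tilde v=R_Wf-R_W^-f$ solves $(\Box-W)\tilde v=0$ everywhere, and it equals $v$ after the support of $f$.

By Fubini's theorem there is a deterministic time $t_1\in[0,2T]$ at which the lower bound on $|v|$ holds on a spatial set of measure at least $T^{-C}$, with probability at least $T^{-C}\mathbb P(\mathcal E_T)-e^{-\kappa T}$. Translate time so that $t_1$ becomes $T$. The source then lies within $3\epsilon T$ of time $0$.

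Thus, by stationarity, the following hold with probability at least $T^{-C}\mathbb P(\mathcal E_T)-e^{-\kappa T}$.

* The bound (6.2) holds on $[-15T,15T]^{1+d}$, up to a constant factor.
* There is a real solution $\tilde v$ of the homogeneous equation, supported in $\{|x|_\infty\le5T\}$ for $0\le t\le T$, with $\|\phi_c\tilde v\|_{X^{2-s}}\le\omega^5$ for $c_0\in\{0,1\}$.
* On a set $S\subset[-5T,5T]^d$ of measure at least $T^{-C}$, we have $|\tilde v(T,x)|\ge\omega^{-2}e^{\Lambda T}$.

We work on this event.

**Step 2: producing $\tilde v$ from the constant initial condition.** Let $\chi_T(t)=\chi(T^2t-1)$ and $\psi=[\Box,\chi_T]\tilde v$. Then

$$R_W\psi=\chi_T\tilde v,\qquad\|\psi\|_{X^{-s}}\le\omega^6.$$

Let $\mathcal D=[0,3T^{-2}]\times[-6T,6T]^d$. For any $\psi'\in X^{-s}$ supported in $\mathcal D$, the identity $R_W=G+R_WWG$, together with (2.4), (2.5) and (6.2), gives

$$\|R_W\psi'(T,\cdot)\|_{H^{1/4}}\le\omega^2e^{\Lambda T}\|\psi'\|_{X^{-1}}.\tag{6.3}$$

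By (2.3), $\|\psi-\psi*\varrho_{\delta_1}\|_{X^{-1}}\le C\delta_1^{(1-s)/2}\|\psi\|_{X^{-s}}$. Take $\delta_1=\omega^{-C}$ and $\psi_1=\psi*\varrho_{\delta_1}$. Then $\psi_1$ is supported in the interior of $\mathcal D$, and

$$\|\psi-\psi_1\|_{X^{-1}}\le\omega^{-6},\qquad\|\psi_1\|_{C^{d+1}}\le\omega^{C_3}.$$

Next we approximately invert $u$ on $\mathcal D$. Fix a real $\Theta\in C_c^\infty(\mathbb R)$ with $\Theta(z)=1/z$ on $[1/2,3/2]$. Put

$$u_1=u*\varrho_{\delta_2},\qquad q=\Theta(u_1),\qquad\delta_2=\omega^{-C_4}.$$

Then
$$|1-qu|\le C|u-u_1|+C1_{\{|u_1-1|>1/2\}}.$$

Outside a negligible event, two bounds hold.

* The $H^{1/2}$-norm of $u$ on the unit neighbourhood of $\mathcal D$ is at most $\omega$. This follows from (2.4), stationarity and Markov's inequality.
* The set $\mathcal D\cap\{|u_1-1|>1/2\}$ has measure at most $T^{-T/3}$. This follows from (2.13) with $p=T$.

If $C_4$ is large, we therefore have $\|1-qu\|_{L^2(\mathcal D)}\le\omega^{-6-C_3}$ and $\|q\|_{C^{d+1}(\mathcal D)}\le\omega^C$. The real function $h=q\psi_1$ belongs to $C_c^\infty(\{t>0\})$ and, by (2.2), satisfies

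$$\|h\|_{\mathcal H}\le\omega^C,\qquad\|hu-\psi\|_{X^{-1}}\le2\omega^{-6}.\tag{6.4}$$

**Step 3: the derivative is large.** The derivative of $u[W+zh]$ at $z=0$ is $R_W(hu)$. Write $DF_x$ for the derivative of $F_x$ at $W$. By (6.3) and (6.4), the function $x\mapsto DF_x\,h$ is within $3\omega^{-4}e^{\Lambda T}$ of $\tilde v(T,\cdot)$ in $L^2(\mathbb R^d)$. Here the error from mollifying at scale $\delta$ is controlled by the $H^{1/4}$ bound.

By Chebyshev's inequality, $|DF_x\,h|\ge\frac12\omega^{-2}e^{\Lambda T}$ on at least half of $S$. Let $\|DF_x\|$ be the norm of $DF_x$ as a functional on $\mathcal H$. Integrating over $x\in[-5T,5T]^d$ and using stationarity, we get

$$\mathbb P\{\|DF\|\ge\omega^{-C}e^{\Lambda T}\}\ge T^{-C}\mathbb P(\mathcal E_T)-e^{-\kappa T}.\tag{6.5}$$

**Step 4: the value is large.** Put $g(\vartheta)=F(W\cos\vartheta+W'\sin\vartheta)$. Given $W$, the variable $g'(0)$ is centered Gaussian with standard deviation $\|DF\|$. So $|g'(0)|\ge\|DF\|$ with conditional probability at least $1/4$.

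By (3.4) and (3.5), outside a negligible event $|g|\le e^{T^4}$ on the unit disc. The Taylor polynomial $P$ of $g$ of degree $n=\lceil2T^4\rceil$ is then within $1$ of $g$ on $[-\frac12,\frac12]$.

Markov's polynomial inequality on this interval reads $\max|P'|\le2n^2\max|P|$. It implies that $|P|\ge|g'(0)|/(4n^2)$ on a subinterval of length $1/(4n^2)$.

For every real $\vartheta$, $g(\vartheta)$ has the law of $F(W)$. Integrating over $\vartheta\in[-\frac12,\frac12]$ and using (6.5) completes the proof. $\square$

## 7 Proof of Theorem 1.1

We may take $x=0$.

**Upper bound.** By stationarity, $\mathbb P\{|u(T,0)|\ge r\}$ is the expected measure of $\{x\in[0,1]^d:|u(T,x)|\ge r\}$. So Chebyshev's inequality and (4.1) give, for $\epsilon>0$ and large $T$,

$$\mathbb P\{|u(T,0)|\ge e^{(\lambda+3\epsilon)T}\}\le\mathbb P\{U_T(W)>e^{(\lambda+2\epsilon)T}\}+e^{-2\epsilon T}\le e^{-\kappa T^{\alpha_0}}.\tag{7.1}$$

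In the same way,

$$\mathbb P\Big\{\int_0^Tu^2(t,0)\,dt\ge e^{2(\lambda+3\epsilon)T}\Big\}\le e^{-\kappa T^{\alpha_0}}.\tag{7.2}$$

**Lower bound.** Recall that $\lambda>0$. We first check that $\mathbb P(\mathcal E_T(\lambda,\epsilon))\to1$ for every $\epsilon>0$.

The condition on $M_T$ follows from Theorem 4.2. Each $K(b,a)$ is at most a translate of $M_n$, with $n=\max\{|b_0-a_0|,\epsilon T/2\}+2$. So (6.2) follows from (4.1), time reversal and a union bound.

By Theorem 6.1, for every $\eta>0$ and all large $T$,

$$\mathbb P\{|F(W)|>e^{(\lambda-\eta)T}\}\ge T^{-C}.\tag{7.3}$$

To apply Lemma 4.1 we need a matching upper bound on a complex ball. Put

$$R=T^{\alpha_0/5},\qquad p=T^{\alpha_0/2-1},\qquad Z=W'+iW'',$$

and let $\theta>0$. Write $\mathbb E_Z$ for the expectation over $Z$. The law of $h+\theta Z$ has entropy $\|h\|_{\mathcal H}^2/(2\theta^2)$ relative to that of $\theta Z$. For $\|h\|_{\mathcal H}\le R$, subharmonicity and the entropy inequality therefore give

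$$p\log|F(W+h)|\le p\,\mathbb E_Z\log|F(W+h+\theta Z)|\le\frac{R^2}{2\theta^2}+\log H_0,\tag{7.4}$$

where $H_x=\mathbb E_Z|F_x(W+\theta Z)|^p$.

The field $H_x$ is stationary in $x$. Use (4.1) with $\epsilon=y=\eta$, and then (3.4), noting that $p^2T^{2-\alpha_0}=1$. If $\theta$ is small, then outside an event of probability $e^{-\kappa T^{\alpha_0}}$,

$$\int_{[0,1]^d}H_x\,dx\le\mathbb E_ZU_T(W+\theta Z)^p\le Ce^{(\lambda+3\eta)pT}.$$

By stationarity and Markov's inequality, $H_0\le e^{(\lambda+4\eta)pT}$ outside an event of probability $e^{-\kappa T^{\alpha_0/2}}$. Since $R^2=o(pT)$, (7.4) yields

$$\mathbb P\Big\{\sup_{\|h\|_{\mathcal H}\le R}|F(W+h)|\ge e^{(\lambda+5\eta)T}\Big\}\le e^{-\kappa T^{\alpha_0/2}}.\tag{7.5}$$

Let $0<\epsilon<\lambda$ and $\eta<\epsilon/4$. By (7.3) and (7.5), Lemma 4.1 applies to $e^{-(\lambda-\eta)T}F$, with $D=6\eta T$ and $y=\epsilon/(12\eta)$. Together with (6.1) it gives

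$$\mathbb P\{|u(T,0)|<e^{(\lambda-\epsilon)T}\}\le T^{-\alpha_0\epsilon/(300\eta)}+e^{-T}.$$

Since $\eta$ is arbitrarily small, this and (7.1) prove part (1).

**Almost sure statements.** The limit along the integers follows from part (1) and the Borel–Cantelli lemma.

By part (1) and Fubini's theorem, for every $\epsilon>0$ the set of times with $|t^{-1}\log|u(t,0)|-\lambda|>\epsilon$ has finite measure a.s. For $\epsilon=1/j$, take a tail of this set of measure at most $2^{-j}$. The union of these tails is the required exceptional set.

For large $t$, the exceptional set covers less than half of $[t,t+1]$. This gives the lower bound for $\int_t^{t+1}u^2$. The upper bound follows from (7.2) along the integers. $\square$

## 8 Proof of Theorem 1.2

The upper bound in part (1) is (7.1). For the lower bound we add a deep potential well that lasts for time $T$.

**Lemma 8.1.** *Let $\epsilon>0$. For every sufficiently large $\Lambda$ there is $C_\Lambda$ such that $\mathbb P(\mathcal E_T(\Lambda,\epsilon))\ge\exp\{-C_\Lambda T^{\alpha_0}\}$ for large $T$.*

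*Proof.* Fix $\eta>0$, small in terms of $\epsilon$, and let $\Lambda\ge1$.

*An upper bound.* Let $h$ be continuous with $\|h\|_\infty\le\Lambda^2$, and let $\theta\ge1$. Apply (2.7) with

$$\sigma=(1+\eta)\Lambda+C_\eta\theta^{1/\beta}(1+[W]_{j,x}).$$

For a large block length $L=L(\eta)$ this gives

$$m_{j,x}(h+\theta W)\le(1+2\eta)\Lambda L+C_\eta\theta^{1/\beta}(1+[W]_{j,x}).$$

By (2.9), time reversal and Lemma 3.2, for all lattice points $a,b\in[-20T,20T]^{1+d}$,

$$\log K^\pm(b,a;h+\theta W)\le(1+2\eta)\Lambda(|b_0-a_0|+2L)+\theta^{1/\beta}\Xi_T.\tag{8.1}$$

Here $\Xi_T\ge0$ does not depend on $h$, $\theta$ or $\Lambda$, and $\mathbb E\Xi_T\le C_\eta T$.

*The well.* Put $S=T/(1+2\eta)$ and

$$h(t,x)=\Lambda^2\psi(t/S)\prod_j\psi(x_j),$$

where $\psi\in C_c^\infty(\mathbb R)$, $0\le\psi\le1$, and $\psi=1$ on $[-2,2]$.

The operator $\Delta+h(0,\cdot)$ has top eigenvalue $E\ge\Lambda^2-C$, with an eigenfunction $e_0>0$. For $|t|\le2S$, the function $z(t)=\int e_0(x)R_h\phi_0(t,x)\,dx$ solves

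$$z''=Ez+\int e_0(x)\phi_0(t,x)\,dx.$$

The source is nonnegative and not identically zero, so $z$ grows like $e^{\sqrt Et}$. Hence $\log M_S(h)\ge(\Lambda-C)S$ for large $S$.

*Adding the noise.* For large $T$, (8.1) shows that

$$\Delta_r=(1+3\eta)\Lambda S+\theta_r^{1/\beta}\Xi_T-\log M_S(h+\theta_rW)$$

is nonnegative. By subharmonicity, $\log M_S(h)\le\mathbb E\log M_S(h+W+iW')$. So (5.2) gives, for large $\Lambda$,

$$\int_{\mathbb R}\mathbb E\Delta_r\,\frac{dr}{\pi(1+r^2)}\le3\eta\Lambda S+C_\eta T\le4\eta\Lambda S.$$

There is therefore an $r$ with $|r|\le\sqrt\eta$ and $\mathbb E\Delta_r\le8\sqrt\eta\,\Lambda S$. By Markov's inequality,

$$\mathbb P\big\{\log M_S(h+\theta_rW)\ge(1-32\sqrt\eta)\Lambda S\big\}\ge3/4.$$

Let $\ell=\theta_r^{1/\rho}$, so that $1\le\ell\le1+\eta$. By (2.1) and (2.11), a time translate $\tilde h$ of $\ell^{-2}h(\cdot/\ell)$ satisfies

$$\mathbb P\big\{M_T(\tilde h+W)\ge e^{(1-\epsilon)\Lambda T}\big\}\ge3/4.$$

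Now apply (8.1) to $\tilde h$ with $\theta=1$. For large $\Lambda$, it shows that (6.2) holds for $\tilde h+W$ with probability at least $3/4$. Thus $\tilde h+W$ satisfies both conditions defining $\mathcal E_T$ with probability at least $1/2$.

The first inequality in (2.2) gives $\|\tilde h\|^2_{\mathcal H}\le C\Lambda^4T^{\alpha_0}$. By the Cameron–Martin formula and the Cauchy–Schwarz inequality,

$$\mathbb P(\mathcal E_T)\ge\tfrac14\exp\{-\|\tilde h\|_{\mathcal H}^2\}.\qquad\square$$

Take $\epsilon=1/(2C_2)$ and a large $\Lambda>2y$. Since $\alpha_0<1$, Lemma 8.1, Theorem 6.1 and (6.1) give the lower bound in part (1).

We turn to part (2). Suppose first that $pT^{1-\alpha_0}$ is bounded. Then $p\le2$ for large $T$, and stationarity gives $\mathbb E|u(T,0)|^p\le\mathbb EU_T(W)^p$. By (4.1), for each $\epsilon>0$ there is $\kappa>0$ with

$$\mathbb P\{U_T(W)>e^{yT}\}\le\exp\{-\kappa y^2T^{\alpha_0}\}\qquad\text{for all }y\ge\lambda+\epsilon.$$

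If $y_0\ge\lambda+\epsilon$ and $\kappa y_0\ge2pT^{1-\alpha_0}$, then

$$\mathbb E|u(T,0)|^p\le e^{y_0pT}+pT\int_{y_0}^\infty e^{-\kappa y^2T^{\alpha_0}/2}\,dy=e^{y_0pT}+o(pT).$$

So the upper limit of $(pT)^{-1}\log\mathbb E|u(T,0)|^p$ is finite. It is at most $\lambda$ if $pT^{1-\alpha_0}\to0$, because we may then take $y_0=\lambda+\epsilon$. The lower limit is at least $\lambda$, by Theorem 1.1 and $pT\ge1$.

Finally, part (1) gives $\log\mathbb E|u(T,0)|^p\ge ypT-C_yT^{\alpha_0}$ for every $y>\lambda$. This settles the case $pT^{1-\alpha_0}\to\infty$. $\square$

## 9 Appendix

**Lemma 9.1.** *If $s>(\alpha_0+\alpha)/2$, then for all $\sigma\ge1$,*

$$\sup_{k^*}\int|p_\sigma(k-k^*)|^{-s}\,\nu(dk)\le C\sigma^{\alpha_0+\alpha-2s}.$$

*Proof.* Let $\mathsf Q(k)=|\xi|^2-\tau^2$. By (2.3), $|p_\sigma|\ge\max\{\sigma^2,|\mathsf Q|\}$. So it suffices to prove that

$$\nu\{k:|\mathsf Q(k-k^*)|\le r\}\le Cr^{(\alpha_0+\alpha)/2}\qquad(r>0),\tag{9.1}$$

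and then to sum over dyadic $r\ge\sigma^2$.

By (1.3), we may replace $\nu$ by the product measure $\prod_{j=0}^d|k_j|^{\alpha_j-1}dk_j$, where $k_0=\tau$. We may also restrict it to a cube $[-R,R]^{1+d}$, provided that the constants do not depend on $R$. For $z\ne0$,

$$\Big|\int_{-R}^Re^{iz(y-y^*)^2}|y|^{\alpha_j-1}dy\Big|\le C|z|^{-\alpha_j/2}.$$

Indeed, the region $|y|\le|z|^{-1/2}$ is bounded directly. On each of the two remaining intervals the amplitude is monotone and at most $|z|^{(1-\alpha_j)/2}$, and van der Corput's lemma gives the factor $C|z|^{-1/2}$.

So the image of the product measure under $k\mapsto\mathsf Q(k-k^*)$ has Fourier transform at most $C|z|^{-(\alpha_0+\alpha)/2}$ in modulus. Testing against a Fejér kernel bounds the mass of $[-r,r]$ by

$$Cr\int_{|z|\le1/r}|z|^{-(\alpha_0+\alpha)/2}dz.$$

Under (1.4) this is (9.1). $\square$
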